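\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UB}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}

\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\neu}[1]{\par\medskip\refstepcounter{para}\label{#1}%
  \textbf{(\thepara)}\qquad}
\newcommand{\zit}[1]{\textup{(\ref{#1})}}
\newcommand{\fin}{\hspace*{\fill}$\Box$\par}
\begin{document}
\title{A Short Proof of the Vanishing Theorem\\ for Toric Quiver Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

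\begin{abstract}
Consider the universal bundle $\UB$ on a fine moduli space of thin sincere
representations of an acyclic quiver $Q$. For the canonical weight, Altmann and
Hille proved that $\Ext^l(\UB,\UB)=0$ for $l>0$. We deduce this from Serre
vanishing by reversing some arrows of $Q$ and counting the arrows that leave a
set of vertices. The proof needs no polytopes or fans, no theorem of Kodaira
type, and no stratification of the unstable locus. It applies to every weight
in general position, in every characteristic. We also recover the description
of $\End(\UB)$ and the resulting embedding of derived categories.
\end{abstract}


\section{Introduction}

\neu{Int-1}
Fix an algebraically closed field $k$ and a finite connected quiver
$Q=(Q_0,Q_1)$ having no oriented cycles. A \emph{weight} is a map
$\theta:Q_0\to\Z$ with sum zero. If $\theta$ is in general position, then the
$\theta$-stable representations of dimension vector $(1,\dots,1)$, the
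so-called thin sincere ones, have a projective fine moduli space
$\cM=\cM^\theta(Q)$. Its universal bundle is a sum of line bundles
$\UB=\bigoplus_{q\in Q_0}\UB_q$. Altmann and Hille \cite{AH} showed that $\UB$
has no higher self-extensions when $\theta$ is the canonical weight $\theta^c$.
The purpose of this note is to give a simpler proof of their theorem.

\neu{Int-2}
The idea is as follows. Local sections of $\UB_p^{-1}\otimes\UB_q$ are spanned
by Laurent monomials $x^m$, where $m\in\Z^{Q_1}$ is a flow carrying one unit
from $p$ to $q$. The contribution of $x^m$ to \v{C}ech cohomology depends only
on where it has poles. Suppose that $r$ is a flow with input $\theta$ whose
signs agree weakly with those of $m$. Then $x^{m+nr}$ has the same poles as
$x^m$, but it belongs to the $n$-th twist of $\UB_p^{-1}\otimes\UB_q$ by an
ample bundle. For large $n$ this twist has no higher cohomology, so $x^m$
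contributes nothing. Thus, all we have to do is to find $r$.

\textbf{Example:}
The canonical weight is the input of the flow $\mathbf{1}=(1,\dots,1)$. Assume,
as in \cite[Theorem (1.3)]{AH}, that no single arrow disconnects $Q$. By
Menger's theorem there are two walks from $p$ to $q$ without a common arrow.
The sum $f$ of their characteristic flows has values in $\{0,\pm1\}$, and
\[
r=2m+\mathbf{1}-f
\]
has the required signs and input. In general, $r$ is supplied by
Lemma \zit{Uni-2}, which does not depend on this example.

\neu{Int-3}
The complete statement reads as follows; walls are defined in \zit{Mod-3}.

\textbf{Theorem:}
{\em Let $\theta$ be in general position, and let $B$ be the set of arrows
acting non-trivially in every $\theta$-stable thin sincere representation.
\begin{itemize}
\item[\rm(1)] $\Ext^l_{\cM}(\UB,\UB)=0$ for all $l>0$.
\item[\rm(2)] The algebra $\cA=\End_{\cM}(\UB)$ is the localization
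$kQ[B^{-1}]$. It is isomorphic to $kQ$ if and only if $B=\emptyset$.
\item[\rm(3)] The functor
$-\otimes^{\mathbb{L}}_{\cA}\UB:\cD^b(\text{\rm mod--}\cA)\to\cD^b(\Coh\cM)$
is full and faithful.
\end{itemize}
If $Q$ has no $(t,t)$-wall, then this applies to $\theta=\theta^c$, and in that
case $\cA\simeq kQ$ holds exactly when $Q$ has no $(1,0)$-wall.}

This contains Theorems (1.3), (3.6), (4.3) and (4.4) of \cite{AH}, where parts
(1) and (3) are obtained for $\theta=\theta^c$. The vanishing is proved in
\S\ref{Uni} and the remaining assertions in \S\ref{End}.

\neu{Int-4}
Let us compare this with the earlier proofs. Altmann and Hille identify $\cM$
with the toric variety of a flow polytope and show that it is Fano. They then
check that $\UB_p^{-1}\otimes\UB_q\otimes\omega^{-1}$ is globally generated
with a full-dimensional polytope, and they conclude by a toric vanishing
theorem of Kodaira type. None of these steps occurs below.

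A second approach, due to Belmans, Brecan, Franzen, Petrella and Reineke
\cite{BBFPR}, applies Teleman's quantization theorem to the Harder--Narasimhan
stratification in characteristic zero. It covers arbitrary dimension vectors,
about which we say nothing. Belmans and Petrella \cite{BP} have shown that it
works precisely when the unstable locus has codimension at least two, which
here means $B=\emptyset$. The endomorphism algebra in that setting is computed
in \cite{BBFR}. Since the arrows of $B$ can be contracted \cite[(4.2)]{AH},
these papers also give access to non-canonical weights. What we offer is
therefore the proof rather than the extra generality.

Our tools are known. The fact that the monomial pieces of toric cohomology
depend only on signs is found in the work of Eisenbud, Musta\c{t}\u{a} and
Stillman \cite{EMS}. The idea of combining it with Serre vanishing is
Musta\c{t}\u{a}'s \cite[\S2]{Mu}; see also Fujino \cite{Fu}. This is the closest
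earlier argument. In our notation, Musta\c{t}\u{a} takes $r$ to be a multiple of
$m+a$ for one fixed $a\in[0,1]^{Q_1}$, so Example \zit{Int-2} amounts to
applying \cite[Theorem 2.4(ii)]{Mu} with $a=(\mathbf{1}-f)/2$. Broomhead
\cite{Br} has constructed a toric quiver variety for which neither that theorem
nor Kawamata--Viehweg vanishing suffices. The step added here is
Lemma \zit{Uni-2}, which finds $r$ separately for each $m$ by means of Gale's
criterion for the existence of flows \cite{Ga}.

\neu{Int-5}
We quote King's construction of $\cM$ and $\UB$ \cite{Ki}, as recalled in
\zit{Mod-4}, and two textbook facts about a coherent sheaf $\mathcal{F}$ on a
projective variety. Its cohomology is computed by the \v{C}ech complex of any
affine open cover, and for ample $\cL$ one has
$H^l(\mathcal{F}\otimes\cL^n)=0$ for $l>0$ and $n\gg0$
\cite[III.4.5 and III.5.3]{Ha}. The language of flows and walls is that of
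\cite{AH}, but no result of that paper is used.


\section{Flows and the moduli space}\label{Mod}

\neu{Mod-1}
In this paragraph and the next, oriented cycles are allowed. For a set $S$ of
vertices, let $\Out(S)$ be the set of arrows from $S$ to its complement and
$\In(S)$ the set of arrows from the complement to $S$. We call $S$
\emph{closed} if $\Out(S)=\emptyset$, and we write
$\theta(S)=\sum_{q\in S}\theta_q$.

A \emph{flow} $r$ assigns an integer, of either sign, to each arrow. Its
\emph{input} is the weight $\pi(r)$ given by
\begin{equation}\label{cut}
\pi(r)(S)=\sum_{\alpha\in\Out(S)}r_\alpha-\sum_{\alpha\in\In(S)}r_\alpha .
\end{equation}
(This is the definition if $S$ is one vertex, and the general case follows by
summation.) A \emph{walk} $w$ may use arrows in both directions. Its
characteristic flow $f^w$ counts forward steps with $+1$ and backward steps
with $-1$. If $w$ leads from $p$ to $q$, then $f^w$ has input $\theta_{p,q}$,
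the indicator function of $p$ minus that of $q$.

\textbf{Definition:}
A quiver is \emph{$\theta$-semistable} if $\theta(S)\le0$ for all closed sets
$S$. It is \emph{$\theta$-stable} if this inequality is strict whenever $S$ is
proper and non-empty.

\neu{Mod-2}
We need the following special case of Gale's theorem \cite{Ga}, and we include
the standard augmenting path proof.

\textbf{Lemma:}
{\em A finite $\theta$-semistable quiver carries a flow $r\ge0$ with
$\pi(r)=\theta$.}

\textbf{Proof:}
Choose $r\ge0$ minimizing $\sum_q|\delta_q|$, where $\delta=\theta-\pi(r)$. If
$\delta\neq0$, pick $p$ with $\delta_p>0$. Let $S$ be the set of vertices
reached from $p$ by walks whose backward steps use only arrows with
$r_\alpha>0$. Then $S$ is closed and $r$ vanishes on $\In(S)$. Hence
$\delta(S)=\theta(S)\le0$, and some $q\in S$ has $\delta_q<0$. Take such a walk
$w$ from $p$ to $q$ without repeated vertices. Then $r+f^w\ge0$, and this flow
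lowers $\sum_q|\delta_q|$ by two, a contradiction.
\fin

\neu{Mod-3}
We return to $Q$ and identify a subset $F\subseteq Q_1$ with the subquiver
$(Q_0,F)$. Adding arrows to $F$ preserves semistability.

\textbf{Definition:}
Let $S$ and $Q_0\setminus S$ span non-empty connected subquivers. The
hyperplane $\theta(S)=0$ is then called a \emph{$(t^+,t^-)$-wall}, where
$t^+=\#\Out(S)$ and $t^-=\#\In(S)$. A weight $\theta$ is in \emph{general
position} if it lies on no wall and $Q$ is $\theta$-semistable.

We fix such a weight. As is well known, every semistable $F$ is then stable.
Indeed, take a flow $r\ge0$ on $F$ with input $\theta$. If a proper non-empty
$S$ is closed in $F$ and $\theta(S)=0$, then \eqref{cut} shows that the support
of $r$ is disconnected, with $\theta(C)=0$ for each component $C$. Contract
these components in $Q$. A leaf of a spanning tree of the resulting graph then
defines a wall containing $\theta$.

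\neu{Mod-4}
A thin sincere representation is a point $x=(x_\alpha)$ of $\cR=k^{Q_1}$, and
it is (semi)stable exactly when its support is. So the stable locus is the
union of the affine open sets
$\cR_F=\{x\mid x_\alpha\neq0\text{ for }\alpha\in F\}$, with $F$ semistable. An
element $g$ of $G=(k^*)^{Q_0}$ multiplies the coordinate of an arrow $p\to q$
by $g_qg_p^{-1}$. Hence it multiplies the Laurent monomial
$x^m=\prod_\alpha x_\alpha^{m_\alpha}$ by $\chi_{\pi(m)}(g)$, where
$\chi_\eta(g)=\prod_q g_q^{-\eta_q}$.

By King's construction \cite{Ki}, the geometric quotient $\cM$ of the stable
locus by the free action of $G/k^*$ is an irreducible projective variety. For
each weight $\eta$, the functions transforming by $\chi_\eta$ form a line
bundle $\cL(\eta)$ on $\cM$, and
$\cL(\eta)\otimes\cL(\eta')=\cL(\eta+\eta')$. The bundle $\cL(\theta)$ is
ample, and the summands of the universal bundle satisfy
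\[
\UB_p^{-1}\otimes\UB_q=\cL(\theta_{p,q}),
\]
composition of maps being multiplication of functions. The quotients
$\cM_F=\cR_F/G$ form an affine open cover of $\cM$ with
$\cM_F\cap\cM_{F'}=\cM_{F\cup F'}$, and by definition
\begin{equation}\label{sections}
\Gamma\big(\cM_F,\cL(\eta)\big)\ \text{ has the basis }\
\{x^m\mid \pi(m)=\eta,\ m_\alpha\ge0\text{ for }\alpha\notin F\}.
\end{equation}
Finally, the set $B$ of \zit{Int-3} is the intersection of all semistable $F$.
Equivalently, $\alpha\notin B$ if and only if $Q_1\setminus\{\alpha\}$ is
semistable.


\section{The vanishing of the higher cohomology}\label{Uni}

\neu{Uni-1}
Define the set of \emph{poles} of a flow $m$ as
\[
N(m)=\{\alpha\in Q_1\setminus B\mid m_\alpha<0\}.
\]
Every semistable $F$ contains $B$, so $x^m$ is regular on $\cR_F$ if and only
if $N(m)\subseteq F$. By \eqref{sections}, the \v{C}ech complex of $\cL(\eta)$
for the cover $\{\cM_F\}$ is therefore the direct sum
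\begin{equation}\label{cech}
\bigoplus_{\pi(m)=\eta}C^\bullet_{N(m)} .
\end{equation}
Here $C^l_N$ has one copy of $k$ for each \v{C}ech index $(F_0,\dots,F_l)$ with
$N\subseteq F_0\cup\dots\cup F_l$, and the differential is the usual
alternating sum. All we shall use is that the summand belonging to $m$ depends
only on $N(m)$.

\neu{Uni-2}
\textbf{Lemma:}
{\em For every flow $m$ with input $\theta_{p,q}$ there is a flow $r$ with
input $\theta$ such that $N(m+nr)=N(m)$ for all $n\ge0$.}

\textbf{Proof:}
Put $N=N(m)$. Form a quiver $Q'$ from $Q$ by reversing the arrows in $N$ and
adding an opposite arrow for each arrow in $B$. We claim that $Q'$ is
$\theta$-semistable.

Let $S$ be closed in $Q'$. In terms of $Q$, this says that
$\Out(S)\subseteq N$ and that $\In(S)$ avoids $N\cup B$. Thus $m\le-1$ on
$\Out(S)$ and $m\ge0$ on $\In(S)$, and \eqref{cut} gives
\[
-1\;\le\;\theta_{p,q}(S)\;\le\;-\#\Out(S).
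\]
So $\Out(S)$ is either empty or a single arrow outside $B$. In both cases
$Q_1\setminus\Out(S)$ is semistable. As $S$ is closed in this subquiver,
$\theta(S)\le0$, which proves the claim.

By Lemma \zit{Mod-2}, $Q'$ carries a non-negative flow with input $\theta$.
Counting the reversed and the added arrows negatively, we obtain a flow $r$ on
$Q$ with the same input. It satisfies $r\le0$ on $N$ and $r\ge0$ outside
$N\cup B$, so $N(m+nr)=N$.
\fin

\neu{Uni-3}
\textbf{Theorem:}
{\em If $\theta$ is in general position, then $\Ext^l_{\cM}(\UB,\UB)=0$ for
$l>0$.}

\textbf{Proof:}
This group is the sum of the $H^l(\cM,\cL(\theta_{p,q}))$ over $p,q\in Q_0$.
Fix $p$ and $q$. By Serre vanishing there is an $n\ge0$ with
$H^l(\cM,\cL(\theta_{p,q}+n\theta))=0$. Let $m$ be any flow with input
$\theta_{p,q}$, and choose $r$ as in Lemma \zit{Uni-2}. By \eqref{cech},
\[
H^l\big(C^\bullet_{N(m)}\big)=H^l\big(C^\bullet_{N(m+nr)}\big)
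\subseteq H^l\big(\cM,\cL(\theta_{p,q}+n\theta)\big)=0 .
\]
Summing over $m$ gives $H^l(\cM,\cL(\theta_{p,q}))=0$.
\fin

\neu{Uni-4}
It remains to spell out what general position and the set $B$ mean for the
canonical weight $\theta^c=\pi(\mathbf{1})$.

\textbf{Proposition:}
{\em General position of $\theta^c$ is equivalent to the absence of
$(t,t)$-walls. In that case, $B=\emptyset$ is equivalent to the absence of
$(1,0)$-walls.}

\textbf{Proof:}
By \eqref{cut} we have $\theta^c(S)=\#\Out(S)-\#\In(S)$. Hence $Q$ is
$\theta^c$-semistable, and a $(t^+,t^-)$-wall contains $\theta^c$ exactly when
$t^+=t^-$. Next, $\alpha\in B$ means that some $S$ has
$\Out(S)\subseteq\{\alpha\}$ and $\theta^c(S)>0$, that is,
$\Out(S)=\{\alpha\}$ and $\In(S)=\emptyset$. Since $Q$ is connected, such an
$S$ and its complement are connected. So these sets are exactly the ones
defining $(1,0)$-walls.
\fin


\section{Endomorphisms and the derived category}\label{End}

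\neu{End-1}
We compose paths like maps. The algebra $kQ[B^{-1}]$ arises from $kQ$ by
adjoining, for each $\beta:p\to q$ in $B$, an arrow $\beta^{-1}:q\to p$ with
$\beta^{-1}\beta=e_p$ and $\beta\beta^{-1}=e_q$, where $e_p,e_q$ are the vertex
idempotents. Call a walk \emph{admissible} if its backward steps use only
arrows of $B$ and no step is immediately undone. The admissible walks span
$kQ[B^{-1}]$.

\textbf{Theorem:}
{\em We have $\cA\simeq kQ[B^{-1}]$. Moreover, $\cA\simeq kQ$ if and only if
$B=\emptyset$.}

\textbf{Proof:}
By \eqref{sections}, a basis of $\Hom(\UB_p,\UB_q)$ is given by the $x^m$ such
that $m$ has input $\theta_{p,q}$ and no poles. Since $H^0(\cM,\cO)=k$, the
case $p=q$ shows:
\begin{equation}\label{circ}
\text{a flow with input $0$ and without poles is zero.}
\end{equation}
The rule $w\mapsto x^{f^w}$ defines a homomorphism $kQ[B^{-1}]\to\cA$. It is an
isomorphism once we know that it maps the admissible walks from $p$ to $q$
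bijectively onto the above basis.

An admissible walk repeats no vertex. Otherwise, a shortest subwalk returning
to its starting point would use no arrow twice, and its flow would contradict
\eqref{circ}. So an admissible walk from $p$ to $q$ is determined by its flow.

Conversely, let $m$ have input $\theta_{p,q}$ and no poles. Let $S$ be the set
of vertices reached from $p$ by walking forward along arrows with $m_\alpha>0$
and backward along arrows with $m_\alpha<0$. Then \eqref{cut} gives
$\theta_{p,q}(S)\le0$, so $q\in S$. Take such a walk $w$ from $p$ to $q$
without repeated vertices. It is admissible, and $m-f^w$ has input $0$ and no
poles. Hence $m=f^w$ by \eqref{circ}.

Thus the admissible walks form a basis of $\cA$. They include all paths and all
$\beta^{-1}$ with $\beta\in B$, so $\dim\cA>\dim kQ$ unless $B=\emptyset$.
\fin

\neu{End-2}
The passage to derived categories is the usual argument of tilting theory
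\cite{Ba}, as in \cite[(4.4)]{AH}.

\textbf{Theorem:}
{\em The functor
$-\otimes^{\mathbb{L}}_{\cA}\UB:\cD^b(\text{\rm mod--}\cA)\to\cD^b(\Coh\cM)$
is full and faithful.}

\textbf{Proof:}
The indecomposable projective right modules are the $e_q\cA$, and
$\Hom_{\cA}(e_p\cA,e_q\cA)=\Hom(\UB_p,\UB_q)$. Non-zero maps of line bundles on
$\cM$ have non-zero composites, and $\End(\UB_q)=k$. Hence the existence of a
non-zero map partially orders the isomorphism classes of the $e_q\cA$. In a
minimal projective resolution $P_\bullet$, each indecomposable summand of
$P_{i+1}$ lies strictly below some summand of $P_i$. So $\cA$ has finite global
dimension. Therefore the functor is defined on $\cD^b(\text{mod--}\cA)$, and
this category is generated by $\cA$ under shifts, cones and direct summands.

The functor sends $\cA$ to $\UB$. The induced maps
$\Hom(\cA,\cA[l])\to\Hom(\UB,\UB[l])$ are bijective: for $l=0$ by the
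definition of $\cA$, and for $l\neq0$ because both sides vanish, by
Theorem \zit{Uni-3}. The five lemma extends this to all pairs of objects.
\fin

\textbf{Proof of Theorem \zit{Int-3}:}
Parts (1), (2) and (3) are Theorems \zit{Uni-3}, \zit{End-1} and \zit{End-2}.
The assertions on $\theta^c$ follow from (2) and Proposition \zit{Uni-4}.
\fin


\end{document}
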